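\documentclass[a4paper,11pt]{article}
\usepackage[top=2.5cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dr}{^{\rm dr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\Det}{{\det}_2}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Exact thermodynamics of the KdV soliton gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the partition function of the Korteweg-de Vries (KdV) soliton gas up to a relative error that is exponentially small in the volume. The ensemble is that of Bonnemain, Doyon and El, in which exact multi-soliton fields are required to be small outside an interval, and no assumption of low density is made. The leading term proves their conjectured free energy. The next term is new, and consists of a Carleman-Fredholm determinant and one factor for each edge of the gas. We also prove their formulae for the free energy flux and for the static correlation matrices of charges and currents, again with exponentially small errors, obtain all cumulants of the charges, and derive their entropy from a large deviation principle. The main tools are a delay equation in the position of the confining wall and a quantitative Liouville theorem for it.
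\end{abstract}

\section{Introduction}

A soliton gas is a random ensemble of solitons at non-zero spatial density. Its kinetic theory was initiated by Zakharov \cite{Zakharov} for the rarefied KdV gas and extended to dense gases by El \cite{El}. The same equations later appeared in generalised hydrodynamics (GHD) \cite{CDY,BCDF}, where they rest on generalised Gibbs ensembles (GGE) and the thermodynamic Bethe ansatz (TBA). Bonnemain, Doyon and El \cite{BDE} used this parallel to propose a thermodynamics for the KdV gas. They defined a GGE on multi-soliton solutions confined to an interval of length $L$, and conjectured its free energy, entropy, currents and static covariances. Their argument, modelled on \cite{DoyonToda,DS}, replaces solitons by point particles that jump at collisions. They tested the covariances numerically.

Rigorous results of this kind are available for several particle systems. For the Toda lattice, the link with random matrices found by Spohn \cite{Spohn} was followed by large deviation principles \cite{GM,GGKL}, and by theorems on fluctuations and on the hydrodynamic limit \cite{AN1,AN2}. Doyon, H\"ubner and Yoshimura \cite{DHY} proved the classical TBA for a family of particle systems with non-negative, continuously differentiable scattering shift, under an upper bound on the activity. The KdV shift has the opposite sign and is singular.

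For the KdV field, the closest work is that of Doyon \cite{DoyonWhere}. He assigns positions to the solitons of a multi-soliton field and proves, under conditions on their density, that these determine the field locally. This is a deterministic statement and does not give the thermodynamics. Brollo \cite{Brollo} derives a TBA for the Toda chain from inverse scattering, at a physical level of rigour, and discusses its expected form for KdV. To our knowledge the conjectures of \cite{BDE} on the confined ensemble have remained open, even at leading order in $L$.

The purpose of this paper is to prove these static conjectures and to go beyond the order at which they were made. We show that the partition function satisfies
\be\label{intro}
 Z_L=\frac{\mathcal B^2}{\Det(1+K)}\;e^{pL}\,\big(1+O(e^{-cL})\big),
\ee
where $-p$ is the conjectured free energy density, $K$ is the integral operator of the TBA dressing, and $\mathcal B$ is the contribution of one edge. This holds at every activity. Determinants of this type are known in the physics of the quantum Bethe ansatz, from saddle-point and cluster expansions of the boundary entropy \cite{Woy,DFRT,Pozsgay,KSV}. We know of no earlier statement of \eqref{intro} for a soliton gas.

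The proof has two steps. First, we confine the gas by walls acting on the scattering data, whose position may depend on the spectral parameter. Differentiating in the position of a wall removes a soliton, and this in turn displaces the wall by the scattering shift. The result is an infinite-dimensional version of the elementary equation $Z'(L)=zZ(L-a)$ for hard rods of length $a$ and activity $z$. We show that it forces $Z$ to be a pure exponential, up to exponentially small terms. Second, we reduce the constraint on the field to walls of this kind by conditioning on two boundary layers.

Section \ref{sec:gas} defines the ensemble and states the results. Section \ref{sec:YY} studies the Yang-Yang equation. The two steps above are carried out in Sections \ref{sec:walls} and \ref{sec:proofs}, and Section \ref{sec:concl} lists what remains open. Two appendices contain the a priori estimates.

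\section{The confined KdV soliton gas}\label{sec:gas}

\subsection{Basic construction}

We consider the equation $\partial_tu+6u\partial_xu+\partial_x^3u=0$. For $\eta,\mu>0$ put
\be
 G(\eta,\mu)=G_\mu(\eta)=\log\frac{\eta+\mu}{|\eta-\mu|},\qquad G(\eta,\eta)=0 .
\ee
For a measure $\zeta$ we write $\zeta(g)=\int g\,\dd\zeta$ and $G\zeta(\mu)=\zeta(G_\mu)$. The letter $\eta$ also stands for the identity function.

A \emph{configuration} is a finite set $\omega=\{(\eta_i,y_i)\}$ with distinct $\eta_i>0$ and real $y_i$. Its spectrum $\xi=\{\eta_i\}$ is viewed as a counting measure. In the same way, for $S\subset\omega$, $S(g)=\sum_{i\in S}g(\eta_i)$ and $GS(\mu)=S(G_\mu)$. The multi-soliton field is \cite{Hirota}
\be\label{tau}
 u_\omega=2\partial_x^2\log\tau,\qquad
 \tau(x)=\sum_{S\subset\omega}\exp\Big[2\sum_{i\in S}(y_i-\eta_ix)-2\sum_{\substack{i<j\\ i,j\in S}}G(\eta_i,\eta_j)\Big],
\ee
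and time evolution is the shift $y_i\to y_i+4\eta_i^3t$. The incoming phases $x_i^-$ are given by $\eta_ix_i^-=y_i-\sum_{\eta_j<\eta_i}G(\eta_i,\eta_j)$.

The terms of \eqref{tau}, divided by $\tau(x)$, define a probability $\PP_x=\PP_x^\omega$ on subsets $S$. One may think of $S$ as the set of solitons lying to the right of $x$, in the spirit of \cite{LL}. Differentiating, and using $G\ge0$, we get
\be\label{var}
 u_\omega(x)=8\,{\rm Var}_x\,S(\eta),\qquad \PP_x(i\in S)\le e^{2(y_i-\eta_ix)} .
\ee

Two further properties are read off from \eqref{tau}; their counterparts play a central role in \cite{DoyonWhere}. The first is \emph{reflection}: the substitution
\be
 y_i\to y_i^*=G\xi(\eta_i)-y_i
\ee
exchanges $x$ with $-x$ and $S$ with its complement. The second is \emph{deletion}. For disjoint $A,B\subset\omega$, let $\omega_{A,B}$ be obtained by removing $A\cup B$ and replacing each remaining $y_i$ by $y_i-GA(\eta_i)$. Conditionally on $A\subset S$ and $B\cap S=\emptyset$, the set $S\setminus A$ has law $\PP_x^{\omega_{A,B}}$.

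\subsection{Conserved quantities}

Let $\partial_tP_n+\partial_xQ_n=0$ be the polynomial conservation laws, without constant terms. We choose signs so that $\int P_n\dd x=\xi(h_n)$, with $h_n$ a positive multiple of $\eta^{2n+1}$. Thus $P_0=u$, $P_1=u^2$, $P_2=u^3-u_x^2/2$ correspond to $h_0=4\eta$, $h_1=\frac{16}3\eta^3$, $h_2=\frac{32}5\eta^5$.

Write $\nabla_g=\sum_ig(\eta_i)\partial_{y_i}$. It is classical that $\nabla_{h_n}$ generates a flow of the KdV hierarchy, and that $\partial_x\nabla_{h_n}\log\tau$ is a Gelfand-Dickey polynomial, equal to a multiple of $P_n$ plus the derivative of a differential polynomial \cite{Dickey}. Therefore $O_n=\int_0^\infty P_n\dd x$ is the sum of $\EE_0S(h_n)$ and a differential polynomial in $u$ at $x=0$. Moreover
\be\label{PQ}
 P_n(0)=\nabla_\eta O_n,\qquad Q_n(0)=\nabla_{4\eta^3}O_n .
\ee

By an \emph{observable $O$ of charge $h$} we mean either $O_n$, with $h=h_n$, or a differential polynomial at $x=0$, with $h=0$. The latter is a polynomial in the cumulants of order at least two of $S(\eta)\in[0,\xi(\eta)]$. Conditioning changes a law, in total variation, by the probability of the excluded event. Hence, for some $C$ and $q$, we have $|O(\omega)|\le C(1+\xi(\eta))^q$ and
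\be\label{delete}
 |O(\omega)-O(\omega_{A,B})-A(h)|\le C(1+\xi(\eta))^q\;\PP_0\big(A\not\subset S\text{ or }B\cap S\neq\emptyset\big).
\ee

\subsection{Generalised Gibbs ensemble}

Given a measurable weight $w$ with values in $(-\infty,+\infty]$, the GGE of \cite[Section 5.1]{BDE} is
\be\label{GGE}
 \sum_{N\ge0}\frac1{N!}\prod_{i=1}^N\frac{\dd(4\eta_i^2)\,\dd x_i^-}{2\pi}\,e^{-w(\eta_i)}\;
 \one\big[\,u_\omega(x)<\varepsilon_{|x|-L/2}\ \text{ for }|x|>L/2\,\big].
\ee
We denote its mass by $Z_L$, and normalised averages by $\bra\cdot\ket_L$. Except in Corollary \ref{cor}, we take the exponential envelope proposed there, $\varepsilon_y=e^{-2\kappa y}$ with $\kappa>0$.

At infinity $u_\omega$ is asymptotic to a positive multiple of $e^{-2|x|\min\eta_i}$. The constraint therefore excludes all solitons with $\eta<\kappa$, whatever the weight, and the spectral set is $\Gamma=[\kappa,\infty)$. Without the indicator, \eqref{GGE} reads
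\be
 \lambda_\nu(\dd\omega)=\sum_{N\geq 0}\frac1{N!}\prod_{i=1}^N\nu(\dd\eta_i)\,\dd y_i,\qquad \nu(\dd\eta)=\frac4\pi e^{-w(\eta)}\dd\eta .
\ee
We write $\lambda_\nu(\dd\xi)$ for the same expression without the $\dd y_i$. Our only assumption is that, for some $M$ which may be arbitrarily large,
\be\label{ass}
 \nu\le\bar\nu:=Me^{-\eta/M}\dd\eta\quad\text{on }\Gamma .
\ee
This covers the thermal weight $w=\beta h_2$ at every temperature, and every polynomial weight of positive degree with positive leading coefficient.

Constants $c,C>0$ may change from line to line. They depend only on $\kappa$, $M$ and the observables or test functions under consideration. The symbols $O(\cdot)$ and $o(\cdot)$ are uniform in the same sense. In particular, \emph{all estimates are uniform in $\nu\le\bar\nu$}.

\subsection{Thermodynamics and static correlations: main results}

The classical Yang-Yang equation of \cite{BDE}, for the spectral scaling function $\sigma$, is
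\be\label{YY}
 \log\frac{4\sigma(\eta)}\pi=w(\eta)+\int_\Gamma G(\eta,\mu)\frac{\dd\mu}{\sigma(\mu)},
 \qquad\text{that is,}\qquad m=e^{-Gm}\nu,\quad m:=\frac{\dd\eta}{\sigma}.
\ee
It has a unique solution (Lemma \ref{lem:YY}). Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(m)$, and set
\be
 Kg=G(gm),\qquad g\dr=(1+K)^{-1}g,\qquad p=m(\eta),\qquad f=\frac{\eta\dr}{\sigma},\qquad s=\frac{(4\eta^3)\dr}{\eta\dr}.
\ee
Thus $f$ and $s$ are the density of states and the effective velocity given by the nonlinear dispersion relations of \cite{El}. The Carleman-Fredholm determinant is $\Det(1+K)=\prod_j(1+k_j)e^{-k_j}$, where the $k_j\geq0$ are the eigenvalues of $K$.

To define the edge factor, let
\be
 X(\omega)=\inf\{z:\ u_\omega(x)\le e^{-2\kappa(x-z)}\text{ for all }x\ge z\}
\ee
be the right edge of a configuration. Put $r_0=1+1/(16\kappa^3)$, and let $\Xi_R$ be the Poisson process of intensity $m(\dd\eta)\dd y$ on $\{-R\eta<y\le r_0\eta\}$.

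\begin{theorem}[Partition function]\label{thm:Z}
The limit $\mathcal B=e^{pr_0}\lim_{R\to\infty}{\rm Prob}\{X(\Xi_R)\le0\}$ exists and satisfies $c\le\mathcal B\le C$. As $L\to\infty$,
\be
 \log Z_L=L\int_\Gamma\frac{\eta\,\dd\eta}{\sigma(\eta)}+2\log\mathcal B-\log\Det(1+K)+O(e^{-cL}).
\ee
\end{theorem}

\begin{theorem}[Currents and correlations]\label{thm:corr}
\emph{(i)} For all $a,b\ge0$, up to errors $O(e^{-cL})$,
\begin{align}
 \bra P_a(0)\ket_L&=\int_\Gamma f\,h_a\,\dd\eta, &
 \int_{\mathbb R}\bra P_a(0)P_b(x)\ket_L^{\rm c}\,\dd x&=\int_\Gamma f\,h_a\dr h_b\dr\,\dd\eta,\\
 \bra Q_a(0)\ket_L&=\int_\Gamma sf\,h_a\,\dd\eta, &
 \int_{\mathbb R}\bra Q_a(0)P_b(x)\ket_L^{\rm c}\,\dd x&=\int_\Gamma sf\,h_a\dr h_b\dr\,\dd\eta .
\end{align}

\emph{(ii)} Let $g_1,\dots,g_k\ge0$ be measurable, of at most polynomial growth. The joint cumulant of $\xi(g_1),\dots,\xi(g_k)$ equals
\be
 (-1)^k\partial_{t_1}\cdots\partial_{t_k}\big[Lp+2\log\mathcal B-\log\Det(1+K)\big]_{t=0^+}+O(e^{-cL}),
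\ee
where the bracket is evaluated for the weight $w+\sum_jt_jg_j$, and is smooth in $t\in[0,1]^k$.

\emph{(iii)} For bounded real $g$ there is a complex disc about $z=0$, independent of $L$, in which the partition function of the weight $w+zg$ has no zeros for large $L$.
\end{theorem}

Part (i) gives the matrices $\mathsf C$ and $\mathsf B$ of \cite{BDE} with the Maxwell-Boltzmann statistical factor. It also shows that the currents derive from the free energy flux $-\int_\Gamma4\eta^3\dd\eta/\sigma$. By (ii), the centred charges divided by $\sqrt L$ converge to a Gaussian vector of covariance $\mathsf C$.

\begin{theorem}[Entropy]\label{thm:LDP}
The empirical density of states $\xi/L$ satisfies a large deviation principle of speed $L$, in the weak topology of finite measures on $\Gamma$, with a convex good rate function $I$. If $\rho\ll\nu$ and $G\rho\le\eta$, then
\be\label{rate}
 I(\rho)=p+\int_\Gamma\Big[w-1-\log\frac{4\sigma_\rho}{\pi}\Big]\dd\rho,\qquad \sigma_\rho=\frac{\eta-G\rho}{\dd\rho/\dd\eta},
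\ee
and $I(\rho)=\infty$ otherwise. The only zero of $I$ is $f\,\dd\eta$.
\end{theorem}

The leading order does not require an exponential envelope, and arbitrarily small solitons may be allowed.

\begin{corollary}\label{cor}
Let $\varepsilon_y$ be positive and non-increasing, with $\int_0^\infty y\varepsilon_y\dd y<\infty$ and $\kappa:=\limsup_{y\to\infty}(-\log\varepsilon_y)/(2y)\in[0,\infty)$. Assume \eqref{ass} on $\Gamma=(\kappa,\infty)$. Then $L^{-1}\log Z_L\to\int_\Gamma\eta\,\dd\eta/\sigma$, where $\sigma$ is the unique solution of \eqref{YY} on $\Gamma$.
\end{corollary}

\section{Yang-Yang equation and dressing}\label{sec:YY}

Since $e^{G(\eta,\mu)}\le1+2\eta/|\eta-\mu|$, we have for every $q\geq0$
\be\label{kernel}
 \sup_{\mu>0}\int\eta^q\,e^{3G(\eta,\mu)/4}\,\bar\nu(\dd\eta)<\infty .
\ee
Thus $\mu\mapsto G_\mu$ is continuous in $L^2(\bar\nu)$ and tends to zero at infinity, so that $g\mapsto G(g\bar\nu)$ is compact from $L^2(\bar\nu)$ to $C_0(\Gamma)$. Further, $G(z,\mu)=\log|(z+\mu)/(z-\mu)|$ is the Green function of the half-plane ${\rm Re}\,z>0$, hence a positive definite kernel. For any $m\le\bar\nu$ the operator $K$ is therefore non-negative and Hilbert-Schmidt on $L^2(m)$, and
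\be\label{dress}
 \|g\dr\|\le\|g\|,\qquad \sup_\Gamma|g\dr-g|\le C\|g\|,\qquad c\le\Det(1+K)\le1 .
\ee
Here $g\dr$ is defined at every point by $g\dr=g-Kg\dr$.

\begin{lemma}\label{lem:YY}
Equation \eqref{YY} has a unique solution $m\geq0$, which is analytic in $\dd\nu/\dd\bar\nu\in L^2(\bar\nu)$. If $g\ge0$ belongs to all $L^q(\bar\nu)$, $q<\infty$, then along $\nu_t=e^{-tg}\nu$, $t\ge0$, the solution is smooth with bounded derivatives, and
\be\label{deriv}
 \partial_tm=-g\dr m,\qquad \partial_t(h,k\dr)=-m(g\dr h\dr k\dr)
\ee
for $h,k$ in all $L^q(\bar\nu)$. Smoothness also holds jointly for several such parameters.
\end{lemma}

\begin{proof}
The equation for $v=Gm$ is $v=G(e^{-v}\nu)$. Schauder's theorem gives a solution in $\{v\in C_0(\Gamma):0\le v\le G\bar\nu\}$. For two solutions,
\[
 0\le\int G(m-m')\,\dd(m-m')=\int(v-v')(e^{-v}-e^{-v'})\,\dd\nu\le0,
\]
so $m=m'$. The linearisation is $1+K$, whose inverse on $C_0(\Gamma)$ is uniformly bounded by \eqref{dress}. The implicit function theorem gives the regularity, and \eqref{deriv} follows by differentiation.
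\end{proof}

The next lemma says that the gas stays away from the soliton condensate, for which $\eta\dr=0$. Positivity for the nonlinear dispersion relations was first obtained by potential theory in \cite{KT}. The exponential lower bound in the proof is of the type found by Grigor'yan and Hansen \cite{GH}.

\begin{lemma}\label{lem:pos}
\emph{(i)} There is $c_0>0$ such that $4c_0\eta\le\eta\dr\le\eta$ on $\Gamma$ for every $0\le m\le\bar\nu$.

\emph{(ii)} If a finite non-atomic measure $\rho\geq0$ on $\Gamma$ satisfies $G\rho\le\eta$ $\rho$-almost everywhere, then $G\rho\le\eta$ everywhere.
\end{lemma}

\begin{proof}
(i) Let $t\ge0$ and $(1+tK)\phi=\alpha\eta+K\psi$, with $\alpha\ge0$ and $0\le\psi\in L^2(m)$. The function
\[
 \alpha\,{\rm Re}\,z+\int G(z,\mu)(\psi-t\phi)(\mu)\,m(\dd\mu)
\]
extends $\phi$ continuously to the closed half-plane. It vanishes on the imaginary axis, has non-negative lower limit at infinity, and is superharmonic on the open set where it is negative. By the minimum principle that set is empty.

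Hence $\gamma_t=(1+tK)^{-1}\eta\ge0$, and $(1+tK)^{-1}K$ preserves positivity. Consequently $(-\partial_t)^k\gamma_t=k!\,[(1+tK)^{-1}K]^k\gamma_t\ge0$ for all $k$. A completely monotone function is log-convex, so $\eta\ge\gamma_1\ge\eta\exp(-K\eta/\eta)\ge\eta e^{-C/\kappa}$.

(ii) By lower semicontinuity the inequality holds on the support of $\rho$, and it holds at $\eta=0$. On a bounded gap of $\{0\}\cup{\rm supp}\,\rho$ each $G_\mu$, $\mu\in{\rm supp}\,\rho$, is convex, so the inequality passes from the endpoints to the gap. On the unbounded gap $G\rho$ is non-increasing.
\end{proof}

We shall repeatedly differentiate asymptotic formulae by means of the following \emph{interpolation principle}. If smooth functions $\phi_\ell$ on $[0,1]^k$ are $O(e^{-c\ell})$, and each of their derivatives is bounded by $e^{o(\ell)}$, then each derivative is exponentially small. This follows by induction from the inequality $\sup|\phi'|\le2\epsilon^{-1}\sup|\phi|+\epsilon\sup|\phi''|$, valid for $0<\epsilon\le1/2$.

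\section{Soliton gas between spectral walls}\label{sec:walls}

\subsection{Walls and a priori bounds}

For two functions $a_\pm$ on $\Gamma$, which we call walls, let
\be
 \Omega(a_-,a_+)=\{\omega:\ y_i\le a_+(\eta_i)\ \text{ and }\ y_i^*\le a_-(\eta_i)\ \text{ for all }i\},\qquad \Omega_\ell=\Omega(\ell\eta,\ell\eta).
\ee
These sets are stable under passing to subsets of $\omega$. With $a=a_-+a_+$, each $y_i$ ranges over an interval of length $(a-G\xi)_+(\eta_i)$. For $a=L\eta$ this is $\eta_i$ times the length of the ``asymptotic space'' of \cite{BDE}. We normalise the resulting measure on spectra as
\be\label{pi}
 \pi_a(\dd\xi)=e^{-m(a)}\prod_{\mu\in\xi}(a-G\xi)_+(\mu)\,\lambda_\nu(\dd\xi)
 =e^{-m(a-G\xi)}\prod_{\mu\in\xi}(a-G\xi)_+(\mu)\,\lambda_m(\dd\xi),
\ee
where the second form uses \eqref{YY}. Its total mass is denoted by $Y[a]$.

If $a\le\ell\eta$ and $\psi\ge0$, then
\be\label{Poisson}
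 \pi_a\Big(\prod_{\mu\in\xi}(1+\psi(\mu))\Big)\le Y[a]\,e^{\ell\nu(\eta\psi)},\qquad \pi_a\big(\xi(g)^k\big)\le C\ell^k\,Y[a],
\ee
for $\ell\geq1$ and $g\ge0$ in all $L^q(\bar\nu)$. To see this, expand the product or the power, bound the factors $(a-G\xi)_+$ of the selected points by $\ell\eta$, and drop the effect of these points on the others. Dropping all interactions gives
\be\label{tail}
 \pi_{\ell\eta}\big(e^{\xi(\eta)/(2M)}\big)\le e^{C\ell}.
\ee

A \emph{defect} is a function $\theta=r\eta+G\zeta$, where $r\ge0$ and $\zeta$ is a finite positive combination of point masses on $\Gamma$. Its size is $|\theta|=r+\zeta(\Gamma)$. We have $\|\theta\|\le C|\theta|$, and we fix $C_0\ge1+\kappa$ with $\bar\nu(\theta)\le C_0|\theta|$. Clearly
\be\label{mono}
 \pi_{a-\theta}\le e^{C_0|\theta|}\pi_a .
\ee
A defect whose atoms cluster is large on part of $\Gamma$. We measure this by
\be
 V(\theta)=\frac{e^{8C_0|\theta|}}{\bar\nu(\Gamma)}\int e^{G\zeta/2}\,\dd\bar\nu\ \in[1,\infty].
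\ee
This function increases when defects are added, and \eqref{kernel} gives, for every $q$,
\be\label{V}
 V(\theta+t\eta)=e^{8C_0t}V(\theta),\qquad \int\mu^q\,V(\theta+G_\mu)\,\bar\nu(\dd\mu)\le CV(\theta).
\ee

The following estimates are proved in the appendices. The first says that the gas rarely comes close to filling the available space. The second says that a soliton placed near the right wall is indeed to the right of the origin.

\begin{lemma}\label{lem:apriori}
Let $a=\ell\eta-\theta$. Uniformly in the defect $\theta$ and in $\mu\in\Gamma$,
\be\label{nojam}
 Y[a]\le e^{o(\ell)+C_0|\theta|},\qquad \pi_a\{G\xi(\mu)>(1-3c_0)\ell\mu\}\le Ce^{-c\ell+C_0|\theta|}.
\ee
Moreover, there is $\delta>0$ such that $Y[a]\le e^{o(\ell)}$ uniformly on $\{V(\theta)\le e^{\delta\ell}\}$.
\end{lemma}

\begin{lemma}\label{lem:loc}
Uniformly in $\mu\in\Gamma$ and $y\ge(1-c_0)\ell\mu$,
\be
 e^{-2p\ell}\int_{\Omega_\ell}\PP_0^{\,\omega\cup\{(\mu,y)\}}\big((\mu,y)\notin S\big)\,\lambda_\nu(\dd\omega)\le Ce^{-c\ell}.
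\ee
\end{lemma}

\subsection{Delay equation}

Take $a_\pm=\ell\eta-\theta_\pm$, and write $\theta=\theta_-+\theta_+$ and $a=2\ell\eta-\theta$. We call a function $F$ of the defects \emph{tame}, and a function $E$ of the defects and of $\mu\in\Gamma$ \emph{negligible}, if
\be
 F^2\le e^{o(\ell)}+Ce^{-c\ell}V(\theta),\qquad \int E^2\,\bar\nu(\dd\mu)\le Ce^{-c\ell}V(\theta).
\ee
Sufficient conditions are, respectively,
\begin{align}
 |F|&\le C(\ell^q+|\theta|)\,Y[a],\label{tame}\\
 |E|&\le C\mu^q\,e^{o(\ell)+2C_0|\theta|}\big(e^{-c\ell}+\one[\theta(\mu)>c_0\ell\mu]\big).\label{negl}
\end{align}
Indeed, by Lemma \ref{lem:apriori}, condition \eqref{tame} gives $F^2\le e^{o(\ell)}$ if $V\le e^{\delta\ell}$, and $F^2\le e^{o(\ell)}V^{1/2}\le e^{o(\ell)-\delta\ell/2}V$ otherwise. For \eqref{negl}, bound the indicator by $\exp[(\kappa r+G\zeta(\mu)-c_0\kappa\ell)/4]$ after squaring, and use the Cauchy-Schwarz inequality.

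For an observable $O$ of charge $h$, define
\be
 W(\theta_-,\theta_+)=e^{-m(a)}\int_{\Omega(a_-,a_+)}O\,\dd\lambda_\nu .
\ee
Let $\omega^+$ be $\omega$ together with a soliton of parameter $\mu$ on the right wall, $y=a_+(\mu)$. Let $\omega^-$ be $\omega$ together with one on the left wall, $y^*=a_-(\mu)$. Put
\be
 W^\pm(\mu)=e^{-m(a-G_\mu)}\int\one[\omega^\pm\in\Omega(a_-,a_+)]\,O(\omega^\pm)\,\lambda_\nu(\dd\omega).
\ee

We use the Mecke formula \cite{LP}: summing over a distinguished point of a configuration amounts to inserting a point with its intensity measure. Note that $e^{-m(a)}\nu(\dd\mu)=e^{-m(a-G_\mu)}m(\dd\mu)$. When $\theta_\pm$ is increased to $\theta_\pm+t\theta'$, almost every configuration that leaves $\Omega$ does so through exactly one soliton. Hence $W$ is absolutely continuous in $t$, and the first of the identities
\be\label{exact}
 \frac{\dd W}{\dd t}=-(\theta',W^\pm-W),\qquad
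 e^{-m(a)}\int_{\Omega(a_-,a_+)}\nabla_gO\,\dd\lambda_\nu=(g,W^+-W^-)
\ee
holds. The second, for polynomial $g$, follows by integrating each $\partial_{y_i}$ over its interval.

\begin{lemma}\label{lem:wall}
With negligible $E^\pm$,
\be
 W^+(\mu)=W(\theta_-,\theta_++G_\mu)+h(\mu)Y[a-G_\mu]+E^+,\qquad W^-(\mu)=W(\theta_-+G_\mu,\theta_+)+E^- .
\ee
\end{lemma}

\begin{proof}
Let $\tilde\omega$ be obtained from $\omega$ by $y_i\to y_i-G_\mu(\eta_i)$, a map that preserves $\lambda_\nu$. Then $\omega^+\in\Omega(a_-,a_+)$ if and only if $\tilde\omega\in\Omega(a_-,a_+-G_\mu)$ and $G\xi(\mu)\le a(\mu)$. The error $E^+$ arises from replacing $O(\omega^+)$ by $O(\tilde\omega)+h(\mu)$, and then dropping the last condition.

Suppose $\theta(\mu)\le c_0\ell\mu$. The first change is controlled by \eqref{delete} and Lemma \ref{lem:loc}, and the second by \eqref{nojam}. Powers of $\xi(\eta)$ are removed by the Cauchy-Schwarz inequality and \eqref{Poisson}. The total is at most $C\mu^qe^{C_0|\theta|-c\ell}$. For the other values of $\mu$, every term is at most $\mu^qe^{o(\ell)+C_0|\theta|}$. This proves \eqref{negl}.

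On the left, the conditions are $\omega\in\Omega(a_--G_\mu,a_+)$ and $G\xi(\mu)\le a(\mu)$. We replace $O(\omega^-)$ by $O(\omega)$, using the reflected form of Lemma \ref{lem:loc}.
\end{proof}

Write $DF(\theta)$ for the function $\mu\mapsto D_\mu F(\theta)=F(\theta+G_\mu)-F(\theta)$. For $O=1$, \eqref{exact} and Lemma \ref{lem:wall} show that $F(\theta)=Y[2\ell\eta-\theta]$ obeys the \emph{delay equation}
\be\label{delay}
 F(\theta+\theta')-F(\theta)=-\int_0^1\big(\theta',\,DF(\theta+t\theta')+E(\theta+t\theta')\big)\,\dd t
\ee
for all defects $\theta,\theta'$. Its source is
\be\label{EY}
 E_Y(\theta,\mu)=-\pi_{a-G_\mu}\{G\xi(\mu)>a(\mu)\},
\ee
which satisfies \eqref{negl} even after multiplication by $\ell+|\theta|$.

\subsection{A Liouville theorem}

Without its source, \eqref{delay} implies that $F$ is harmonic for a random walk on defects. By analogy with the Choquet-Deny theorem \cite{CD}, bounded solutions should be constant. The next lemma is a quantitative statement of this kind, and is the heart of the paper.

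\begin{lemma}\label{lem:Liouville}
Fix a defect $\theta_0$ and let $V_0=V(\theta_0+\cdot)$. Suppose that $F$ satisfies \eqref{delay}, with $F^2\le\alpha+\beta V_0$ and $\|E\|^2\le\beta V_0$ for some $\alpha,\beta>0$. Then, for every integer $k\ge0$,
\be
 |F(\theta+\theta')-F(\theta)|^2\le C|\theta'|^2\big(2^{-k}\alpha+C^k\beta V_0(\theta+\theta')\big).
\ee
\end{lemma}

\begin{proof}
We may work at points where $V_0$ is finite. There, all integrals below converge by \eqref{V}. Let $\Pi_t$ be a Poisson process on $\Gamma$ of intensity $t\eta\,m$, and set
\[
 \mathcal T_t\Phi(\theta)=\EE\,\Phi(\theta+t\eta+G\Pi_t).
\]
By \eqref{V}, $\mathcal T_tV_0\le e^{Ct}V_0$.

\emph{Step 1: a gradient estimate.} Let $\Phi$ be any solution of \eqref{delay} with $\Phi^2\le C(\alpha+\beta V_0)$, whose source satisfies $\|E'\|^2\le C\beta V_0$. In $\partial_t\mathcal T_t\Phi$, differentiating the Poisson weights gives $\mathcal T_t(\eta,D\Phi)$, and differentiating the argument gives $-\mathcal T_t(\eta,D\Phi+E')$. Only the source survives. Thus $(\Phi-\mathcal T_T\Phi)^2\le C_T\beta V_0$ for every $T\geq 1$.

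By the Mecke formula,
\[
 (G_\mu,D\mathcal T_T\Phi(\theta))=\EE\big[\Phi(\theta+T\eta+G\Pi_T)\,\Delta\big],\qquad \Delta=T^{-1}\Pi_T(G_\mu/\eta)-m(G_\mu).
\]
Here $\EE\Delta^2=T^{-1}m(G_\mu^2/\eta)\le C/T$. Therefore, with $C$ independent of $T$ and $\mu$,
\be\label{grad}
 (G_\mu,D\Phi)^2\le\frac CT\,\mathcal T_T(\Phi^2)+C_T\beta V_0 .
\ee

\emph{Step 2: contraction.} Let $U=\|DF\|^2$ and $\Phi_\mu=(G_\mu,DF)=(KDF)(\mu)$. Then $\Phi_\mu^2\le CU\le C(\alpha+\beta V_0)$. Being a superposition of translates of $F$, the function $\Phi_\mu$ satisfies \eqref{delay}, with a source of squared norm at most $C\beta V_0$. Apply \eqref{delay} in the direction $G_\mu$, first to $F$ and then to $\Phi_\mu$:
\begin{align*}
 D_\mu F(\theta)&=-\int_0^1\Phi_\mu(\theta+tG_\mu)\,\dd t+O\big(\sqrt{\beta V_0(\theta+G_\mu)}\big)\\
 &=-\Phi_\mu(\theta)+\int_0^1(1-t)\,\big(G_\mu,D\Phi_\mu(\theta+tG_\mu)\big)\,\dd t+O\big(\sqrt{\beta V_0(\theta+G_\mu)}\big).
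\end{align*}
Moving $\Phi_\mu(\theta)$ to the left produces $(1+K)DF$, whose norm is at least that of $DF$ because $K\ge0$. We square, integrate over $\mu$ and use \eqref{grad}:
\[
 U(\theta)\le\frac CT\int m(\dd\mu)\int_0^1\mathcal T_TU(\theta+tG_\mu)\,\dd t+C_T\beta V_0(\theta).
\]
Fix $T$ with $C\bar\nu(\Gamma)/T\le1/2$. Then $U\le\frac12\mathcal PU+C\beta V_0$, where $\mathcal P$ is a positive operator with $\mathcal P1\le1$ and $\mathcal PV_0\le CV_0$. After $k$ iterations, $U\le C(2^{-k}\alpha+C^k\beta V_0)$. Inserting this in \eqref{delay} completes the proof.
\end{proof}

If $F$ is tame and its source negligible, we choose $k$ to be a small multiple of $\ell$ and obtain
\be\label{const}
 |F(\theta+\theta')-F(\theta)|\le C|\theta'|\,e^{-c\ell}\,V_0(\theta+\theta')^{1/2}.
\ee
In particular, by \eqref{V}, $\mu^qD_\mu F$ is negligible for every $q$.

\subsection{Determinant and currents}

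\begin{proposition}\label{prop:box}
Let $a_\pm=\ell\eta-\theta_\pm$, let $O$ be an observable of charge $h$, and let $g$ be a polynomial. Then
\begin{align}
 Y[a]&=\frac1{\Det(1+K)}+O\big(e^{-c\ell}V(\theta)\big),\label{boxY}\\
 e^{-m(a)}\int_{\Omega(a_-,a_+)}\nabla_gO\,\dd\lambda_\nu&=\frac{(g,h\dr)}{\Det(1+K)}+O\big(e^{-c\ell}V(\theta)\big).\label{boxJ}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{const}, $Y[2\ell\eta-\theta]=Y[2\ell\eta]+O(e^{-c\ell}V(\theta))$. For \eqref{boxY} we may thus take $a=2\ell\eta$. For any wall $b$ consider the linear functional
\[
 \Theta_b(\phi)=\pi_b(\xi(\phi))-(b,\phi\dr)\,Y[b].
\]
By \eqref{deriv}, for $\phi\ge0$ it equals $-\partial_tY[b]$ along $e^{-t\phi}\nu$. The difference $Y[a-G_\mu]-Y[a]$ is $O(e^{-c\ell})$ uniformly in $\mu$ and $\nu$, and its derivatives are bounded by \eqref{Poisson} and \eqref{nojam}. Interpolation gives
\be\label{Theta}
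 \Theta_{a-G_\mu}(G_\mu)=\Theta_a(G_\mu)+O(e^{-c\ell}),
\ee
uniformly in $\mu$, because the $L^q(\bar\nu)$ norms of $G_\mu$ are uniformly bounded.

Let $k=1\dr$, which is a bounded function. The Mecke formula gives
\[
 \pi_a(\xi(k))=\int k(\mu)\,\pi_{a-G_\mu}\big((a-G\xi)_+(\mu)\big)\,m(\dd\mu).
\]
By \eqref{nojam} and \eqref{Poisson}, omitting the positive part costs $O(e^{-c\ell})$. Since $a(\mu)-(a,G_\mu\dr)=a\dr(\mu)$,
\[
 \pi_{a-G_\mu}\big(a(\mu)-\xi(G_\mu)\big)=\big[a\dr(\mu)+(G_\mu,G_\mu\dr)\big]Y[a-G_\mu]-\Theta_{a-G_\mu}(G_\mu).
\]
Using \eqref{Theta}, $(k,a\dr)=(a,k\dr)$ and $k+Kk=1$, we arrive at
\be\label{ode}
 \Theta_a(1)=Y[a]\int k(\mu)\,(G_\mu,G_\mu\dr)\,m(\dd\mu)+O(e^{-c\ell}).
\ee
Along $e^{-t}\nu$ we have $\partial_tm=-km$. Hence $\partial_t\log\Det(1+K)=-{\rm Tr}\,[K(1+K)^{-1}\partial_tK]$ is exactly the integral in \eqref{ode}. That equation therefore says that $\partial_t\big(Y[a]\Det(1+K)\big)=O(e^{-c\ell})$. We integrate from $t=0$ to $t=\ell$, where both factors equal $1+O(\ell e^{-\ell})$. This proves \eqref{boxY}.

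For \eqref{boxJ}, return to general defects and set $F=W-(a_+,h\dr)\,Y[a]$. This is tame by \eqref{Poisson} and \eqref{tame}. Let $D^\pm$ denote $D$ acting on $\theta_\pm$. Combining \eqref{exact}, Lemma \ref{lem:wall} and $h-Kh\dr=h\dr$, we find that $F$ satisfies \eqref{delay} in $\theta_+$ and in $\theta_-$, with respective sources
\[
 E^+-(a_+,h\dr)E_Y+h\dr DY\qquad\text{and}\qquad E^--(a_+,h\dr)E_Y .
\]
Both are negligible. We apply \eqref{const} in each variable, with the other defect as $\theta_0$, and conclude that $D^\pm F$ are negligible. Finally, Lemma \ref{lem:wall} gives
\[
 W^+(\mu)-W^-(\mu)=h\dr(\mu)\,Y[a-G_\mu]+D_\mu^+F-D_\mu^-F+E^+-E^- .
\]
Thus $W^+-W^--h\dr Y[a]$ is negligible, and \eqref{boxJ} follows from \eqref{exact} and \eqref{boxY}.
\end{proof}

\section{Thermodynamics of the confined gas}\label{sec:proofs}

We now return to the ensemble \eqref{GGE}, in which the constraint bears on the field.

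\subsection{The edge of the gas}

We have $X(\omega)\le z$ if and only if $u_\omega(x)\le e^{-2\kappa(x-z)}$ for all $x\ge z$. The constraint in \eqref{GGE} on $x>L/2$ thus implies $X\le L/2$, and is implied by $X<L/2$. If $X(\omega)\le z$, then
\be\label{outer}
 2(y_i-\eta_iz)\le\log\tau(z)=\frac12\int_z^\infty(x-z)\,u_\omega(x)\,\dd x\le\frac1{8\kappa^2},
\ee
so that $y_i\le(z+r_0-1)\eta_i$. By reflection, the ensemble is supported in $\Omega_{L/2+r_0}$.

\begin{lemma}\label{lem:edge}
Let $R$ be large and $\epsilon=e^{-\kappa R}$. Suppose that $\xi(\eta)\le R^2$, that $A\subset\omega$, and that $y_i\le-R\eta_i$ on $\omega\setminus A$. For $|z|\le1$, if one of $X(\omega)$, $X(A)$ is at most $z$, then the other is at most $z+\epsilon$.
\end{lemma}

\begin{proof}
There are at most $R^2/\kappa$ solitons. For $x\ge-1$, \eqref{var} gives $\PP_x(S\not\subset A)\le\kappa^{-1}R^2e^{-2\kappa(x+R)}$. Now $u_A/8$ is the variance of $S(\eta)$ conditioned on $S\subset A$. Hence $|u_\omega-u_A|(x)\le CR^6e^{-2\kappa R}e^{-2\kappa x}$. For large $R$ this is less than $(e^{2\kappa(z+\epsilon)}-e^{2\kappa z})e^{-2\kappa x}$.
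\end{proof}

For $|z|\le1$, put
\be\label{BR}
 \mathcal B_R(z)=e^{pr_0}\,{\rm Prob}\{X(\Xi_R)\le z\}=e^{-pR}\,\lambda_m\big\{A\subset\{y>-R\eta\}:\ X(A)\le z\big\},
\ee
the two forms being equal by \eqref{outer}. Translating the second form gives $\mathcal B_R(z)=e^{pz}\mathcal B_{R+z}(0)$.

Let $R',R''\in[R+1,R+2]$, and realise all the processes as restrictions of $\Xi_{R+2}$. The event $\Xi_{R+2}(\eta)>R^2$ has probability at most $Ce^{-R}$. Two applications of Lemma \ref{lem:edge}, with $A=\Xi_R$, yield
\[
 \mathcal B_{R'}(0)\le\mathcal B_{R''-2\epsilon}(2\epsilon)+Ce^{-R}=e^{2p\epsilon}\mathcal B_{R''}(0)+Ce^{-R}.
\]
Since $\mathcal B_R\le e^{pr_0}$, it follows that $\mathcal B_R(0)$ converges to a limit $\mathcal B$, and that
\be\label{Blim}
 \mathcal B_R(z)=e^{pz}\mathcal B+O(e^{-cR}).
\ee

To bound $\mathcal B$ from below, use \eqref{var} and Minkowski's inequality: $\sqrt{u_\omega(x)/8}\le\sum_i\eta_ie^{y_i-\eta_ix}$. Thus $X\le0$ whenever $\sum_i\eta_ie^{y_i}\le8^{-1/2}$. The points of $\Xi_R$ with $y\le-R_0\eta$ contribute at most $\bar\nu(\eta e^{-R_0\eta})$ to the mean of this sum, which is less than $8^{-1/2}/2$ for a fixed $R_0$. Independently, there are no other points with probability $e^{-p(R_0+r_0)}$. Markov's inequality gives $\mathcal B\ge e^{-pR_0}/2$.

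\subsection{Partition function}

\begin{proof}[Proof of Theorem \ref{thm:Z}]
Let $R=\delta'L$ with $\delta'>0$ small, $\ell=L/2-R$ and $\epsilon=e^{-\kappa R}$. In this proof all masses are multiplied by $e^{-pL}$. Call $\omega$ \emph{jammed} if $y_i+y_i^*=G\xi(\eta_i)>2\ell\eta_i$ for some $i$.

An unjammed $\omega\in\Omega_{L/2+r_0}$ has two disjoint boundary layers, $A=\{i:y_i>\ell\eta_i\}$ and $B=\{i:y_i^*>\ell\eta_i\}$. We record $A$ by the coordinates $(\eta_i,y_i)$, $B$ by $(\eta_i,y_i^*)$, and the remaining solitons by $\omega_0=\omega_{A,B}$. This gives a triple with
\be\label{triple}
 A,B\subset\{\ell\eta<y\le(L/2+r_0)\eta\},\qquad \omega_0\in\Omega(\ell\eta-GB,\ \ell\eta-GA).
\ee
Conversely, every triple \eqref{triple} defines a configuration. The correspondence is one-to-one on unjammed configurations, and carries $\lambda_\nu^{\otimes3}$ to $\lambda_\nu$ because it only shifts or reflects the $y_i$. Each jammed configuration of $\Omega_{L/2+r_0}$ comes from at least one triple.

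Write $\theta=GA+GB$ and $a=2\ell\eta-\theta$. By \eqref{V},
\be\label{layers}
 \iint V(\theta)\,\lambda_\nu(\dd A)\,\lambda_\nu(\dd B)\le Ce^{CR}.
\ee
In a triple, only a soliton of $A$ or $B$ can cause jamming. By the Mecke formula and \eqref{EY}, jammed triples have mass at most
\[
 2(R+r_0)\iiint\mu\,|E_Y(\theta,\mu)|\,\nu(\dd\mu)\,\lambda_\nu(\dd A)\,\lambda_\nu(\dd B)\le Ce^{CR-c\ell}.
\]
The constants do not depend on $\delta'$. We fix $\delta'<c_0/4$ so small that this error, and the similar ones below, are $O(e^{-cL})$. By \eqref{tail} we may also discard configurations with $\xi(\eta)>R^2$.

Let $\chi$ be the indicator in \eqref{GGE}, and put
\[
 \chi_z=\one[X(A)\le L/2+z]\;\one[X(B)\le L/2+z].
\]
Lemma \ref{lem:edge}, translated by $L/2$ and applied at both ends, gives $\chi_{-2\epsilon}\le\chi\le\chi_{2\epsilon}$ outside the discarded set.

Integrating over $\omega_0$ gives $e^{m(a)}Y[a]$. By the Yang-Yang equation, $e^{-m(GA)}\lambda_\nu(\dd A)=\lambda_m(\dd A)$, and likewise for $B$. The mass of $\chi_z$ is therefore
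\be\label{mass}
 e^{-2pR}\iint\chi_z\,Y[a]\,\lambda_m(\dd A)\,\lambda_m(\dd B)=\frac{\mathcal B_R(z)^2}{\Det(1+K)}+O(e^{CR-c\ell}),
\ee
by \eqref{boxY}, \eqref{BR} and \eqref{layers}. Taking $z=\pm2\epsilon$ and using \eqref{Blim} proves the theorem.
\end{proof}

\subsection{Correlation functions}

\begin{proof}[Proof of Theorem \ref{thm:corr}]
By Theorem \ref{thm:Z}, the law of $\xi$ is bounded by $C\pi_{(L+2r_0)\eta}$. By \eqref{Poisson} and \eqref{boxY}, all moments of the charges and observables are then bounded by powers of $L$.

(i) Let $J=\nabla_gO_n$ with $g=\eta$ or $g=4\eta^3$. By \eqref{PQ}, $J$ is $P_n(0)$ or $Q_n(0)$, an observable of charge zero. We keep the notation of the previous proof. By the Cauchy-Schwarz inequality, the exceptional sets met there contribute $O(e^{-cL})$ to the integral of $J$. In particular we may replace $\chi$ by $\chi_0$.

Next apply the Mecke formula and Lemma \ref{lem:loc}, with $L/2+r_0$ in place of $\ell$, to each layer. This shows that $\PP_0(A\not\subset S\text{ or }B\cap S\ne\emptyset)$ has integral $O(e^{-cL})$. By \eqref{delete} we may thus replace $J(\omega)$ by $J(\omega_0)$. The jammed triples can be put back, again by the Cauchy-Schwarz inequality, at a cost $O(e^{CR-c\ell})$. We now repeat \eqref{mass}, using \eqref{boxJ} in place of \eqref{boxY}, and divide by $Z_L$:
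\be\label{J}
 \bra J\ket_L=(g,h_n\dr)+O(e^{-cL})=m(g\dr h_n)+O(e^{-cL}).
\ee
As $\eta\dr m=f\dd\eta$ and $(4\eta^3)\dr m=sf\dd\eta$, these are the stated means.

Estimate \eqref{J} is uniform along the weights $w+th_b$, $t\in[0,1]$, so it may be differentiated by interpolation. The covariance of $J$ with $\xi(h_b)=\int P_b\,\dd x$ is $-\partial_t\bra J\ket_L$, and \eqref{deriv} gives the stated values.

(ii) Let $\Psi_L(t)=\log Z_L-Lp$ for the weight $w+\sum_jt_jg_j$. For $L\le L'\le L+1$, the difference $\Psi_{L'}-\Psi_L$ is $O(e^{-cL})$, and its derivatives are bounded by powers of $L$. By interpolation they are exponentially small. Summing over unit steps shows that $\Psi_L$ converges exponentially fast together with each of its derivatives.

(iii) After enlarging $M$, all estimates hold for $w+zg$ with real $|z|\le1$. By Lemma \ref{lem:YY}, $\phi_L(z)=e^{-Lp(z)}Z_L(z)$ is analytic in a fixed disc, and it is bounded there by $e^{CL}$. For $L\le L'\le L+1$, the difference $\phi_{L'}-\phi_L$ is $O(e^{-cL})$ on the real diameter. By the two-constants theorem in each half-disc, it is $O(e^{-cL/2})$ in a smaller fixed disc. There $\phi_L$ converges uniformly to an analytic function, which does not vanish near $z=0$.
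\end{proof}

\subsection{Entropy}

For finite measures, let
\be\label{H}
 H(\rho|\rho')=\sup_{\phi\in C_c(\Gamma)}\big[\rho(\phi)-\rho'(e^\phi-1)\big]=\int\log\frac{\dd\rho}{\dd\rho'}\,\dd\rho-\rho(\Gamma)+\rho'(\Gamma)
\ee
be the relative entropy. It is non-negative, vanishes only for $\rho=\rho'$, and is infinite unless $\rho\ll\rho'$.

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
The laws of $\xi/L$ are exponentially tight by \eqref{tail}. For bounded continuous $g$, Theorem \ref{thm:Z} gives $L^{-1}\log\bra e^{-\xi(g)}\ket_L\to p_g-p$, where the index $g$ refers to the weight $w+g$. This limit is finite and G\^ateaux differentiable. Under these conditions the large deviation principle holds, and its rate function is the Legendre transform of the limit \cite[Corollary 4.6.14]{DZ}.

Define $I(\rho)=H(\rho\,|\,(\eta-G\rho)m)$ if $\rho\geq0$ and $G\rho\le\eta$ almost everywhere, and $I=\infty$ otherwise. By \eqref{YY} this is \eqref{rate}. The map $\rho\mapsto\bar\nu(\psi\,G\rho)=\rho(G(\psi\bar\nu))$ is weakly continuous for bounded $\psi$. Hence the constraint is closed and convex, and by \eqref{H} $I$ is convex and lower semicontinuous.

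The function $I$ vanishes exactly when $\rho=(\eta-G\rho)m$, that is, at $\rho=\eta\dr m$, which is admissible by Lemma \ref{lem:pos}. Formula \eqref{rate} gives $I_g(\rho)=I(\rho)+\rho(g)+p_g-p$. Since $\min I_g=0$, we get $p_g-p=\sup_\rho[-\rho(g)-I(\rho)]$. Convex duality identifies $I$ with the rate function.
\end{proof}

\subsection{Other envelopes}

\begin{proof}[Proof of Corollary \ref{cor}]
The decay of $u_\omega$ again forces $\eta_i\ge\kappa$. Fix $\kappa'>\kappa$, and let $m'$, $p'$ refer to the restriction of $\nu$ to $[\kappa',\infty)$. For some $C'$ we have $\varepsilon_y\ge e^{-2\kappa'(y+C')}$. Theorem \ref{thm:Z}, with length $L-2C'$, then gives $\liminf L^{-1}\log Z_L\ge p'$.

Conversely, as in \eqref{outer}, the constraint implies $y_i,y_i^*\le\eta_iL/2+C$. Drop all interactions involving solitons with $\eta<\kappa'$, and apply \eqref{boxY} to the others. This gives $\limsup L^{-1}\log Z_L\le p'+\int_\kappa^{\kappa'}\eta\,\dd\nu$.

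Let $\kappa'\downarrow\kappa$. The densities $\dd m'/\dd\bar\nu\le1$ have weak limit points, along which $Gm'$ converges pointwise. Every limit point therefore solves \eqref{YY} on $\Gamma$. The uniqueness argument of Lemma \ref{lem:YY} does not use $\kappa>0$, so $p'\to m(\eta)$.
\end{proof}

\section{Conclusions and Outlook}\label{sec:concl}

The static thermodynamics proposed in \cite{BDE} is exact for the ensemble defined there, on the spectral set selected by the envelope. The Maxwell-Boltzmann statistics of solitons follows from the multi-soliton formula, with no quasi-particle assumption. For the exponential envelope, the only correction that is not exponentially small is a constant. It splits into a determinant, which is already present for spectral walls, and an edge term which carries the details of the confinement.

Several questions are not settled here. The factor $\mathcal B$ is given as a probability, and we have no closed form for it. When arbitrarily small solitons are allowed we obtain only the leading order. We have not treated the Drude weights or the dynamical correlation functions conjectured in \cite{BDE}. Finally, the ensemble is purely solitonic, so the results do not decide whether Gibbs measures on the KdV field require radiative modes, a question raised in \cite{BDE} and taken up in \cite{Brollo}.

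The argument rests on the positivity of the terms of the tau function, and on the scattering kernel being a Green function. It would be natural to try it on other soliton gases with these two features, such as dark solitons of the defocusing nonlinear Schr\"odinger equation.

\appendix

\section{Bounds on the available space}

We prove Lemma \ref{lem:apriori}. By \eqref{mono}, it suffices to prove \eqref{nojam} for $\theta=0$. Each claim says that the upper limit of $\ell^{-1}\log$ of a supremum is non-positive, or negative. It is enough to check this along a subsequence of an arbitrary sequence of data with $\ell\to\infty$.

We may thus assume that $\dd m/\dd\bar\nu$ converges weakly in $L^2(\bar\nu)$, with limiting measure $m_\infty\le\bar\nu$. Then $Gm\to Gm_\infty$ in $C_0(\Gamma)$. In all cases needed $|\theta|=O(\ell)$, so we may also assume that $r/\ell\to r_\infty$ and $\zeta/\ell\to\zeta_\infty$ vaguely. By \eqref{tail}, for a suitable $C_1$ the event $\xi(\Gamma)>C_1\ell$ has $\pi_a$-mass at most $e^{C_0|\theta|-\ell}$. Outside it, $\xi/\ell$ lies in the vaguely compact set $\mathcal M$ of positive measures of mass at most $C_1$.

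Let $G^j$ be the continuous kernel equal to $\min(G,j)$ off the diagonal. The functions $G^j(\cdot,\mu)/\mu$, $\mu\in\Gamma$, form a relatively compact subset of $C_0(\Gamma)$. So $\rho\mapsto G^j\rho/\eta$ is continuous from $\mathcal M$ to the uniform norm.

\subsection{A local bound}

Fix $\rho\in\mathcal M$ and put $\gamma=(1-r_\infty)\eta-G(\zeta_\infty+\rho)$. Define $\gamma^j$ in the same way with $G^j$. Let $\epsilon>0$ and $\phi\in C_c(\Gamma)$. If $\xi/\ell$ lies in a small enough neighbourhood $\mathcal U$ of $\rho$, and $\ell$ is large, then
\[
 a-G\xi\le\ell(\gamma^j+\epsilon\eta)\ \text{ on }\xi,\qquad m(a-G\xi)\ge\ell(m_\infty(\gamma)-\epsilon),\qquad \xi(\phi)\ge\ell(\rho(\phi)-\epsilon).
\]
The first inequality holds for almost every $\xi$, the diagonal term $j$ being absorbed in $\epsilon\ell\eta$. The second form of \eqref{pi} now gives
\[
 \ell^{-1}\log\pi_a\{\xi/\ell\in\mathcal U\}\le-m_\infty(\gamma)-\rho(\phi)+2\epsilon+m\big(e^\phi(\gamma^j+\epsilon\eta)_+\big).
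\]
Let $\ell\to\infty$, then $\epsilon\to0$ and $j\to\infty$, and optimise over $\phi$ using \eqref{H}. With $\gamma=\gamma_+-\gamma_-$,
\be\label{local}
 \inf_{\mathcal U\ni\rho}\ \limsup\ \ell^{-1}\log\pi_a\{\xi/\ell\in\mathcal U\}\le m_\infty(\gamma_-)-H(\rho\,|\,\gamma_+m_\infty).
\ee

\subsection{Walls without defect}

Let $\theta=0$. If the entropy in \eqref{local} is finite, then $\rho$ is non-atomic and $\gamma>0$ holds $\rho$-almost everywhere. By Lemma \ref{lem:pos}(ii), $\gamma_-=0$. The right-hand side of \eqref{local} is therefore non-positive. It vanishes only at $\rho_*=\eta\dr m_\infty$, where the dressing refers to $m_\infty$. By compactness, $Y[\ell\eta]\le e^{o(\ell)}$, and the complement of any neighbourhood of $\rho_*$ has exponentially small mass.

By Lemma \ref{lem:pos}(i), $G\rho_*\le(1-4c_0)\eta$. For each $j$ there is thus a neighbourhood of $\rho_*$ on which $G^j\xi\le(1-7c_0/2)\ell\eta$. There, the event in \eqref{nojam} forces $\xi((G_\mu-j)_+)>c_0\kappa\ell/2$. Apply \eqref{Poisson} with
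\[
 \psi=e^{(G_\mu-j)_+/2}-1\le e^{3(G_\mu-j)/4}.
\]
By \eqref{kernel}, the mass of this last event is at most $\exp\big[o(\ell)-c_0\kappa\ell/4+C\ell e^{-3j/4}\big]$, uniformly in $\mu$. Taking $j$ large proves \eqref{nojam}.

\subsection{Walls with a small defect}

Let $V(\theta)\le e^{\delta\ell}$. Then $|\theta|\le\delta\ell$, and $\bar\nu\{G\zeta>3\delta\ell\}\to0$ by Markov's inequality. As $G^j\zeta/\ell\to G^j\zeta_\infty$ pointwise for each $j$, we get $G\zeta_\infty\le3\delta$ almost everywhere. Choose $\delta$ so that $(3c_0-\delta)\kappa\ge3\delta$ and $C_0\delta<\min(c,1)$, with $c$ as in \eqref{nojam}.

If $G\rho\le(1-3c_0)\eta$ almost everywhere, then $\gamma\ge0$ almost everywhere, and the right-hand side of \eqref{local} is non-positive. Otherwise $G^j\rho(\mu)>(1-3c_0)\mu$ for some $j$ and $\mu$. A neighbourhood of $\rho$ is then contained, up to a null set, in the event of \eqref{nojam}, and has exponentially small mass. Compactness of $\mathcal M$ gives $Y[a]\le e^{o(\ell)}$. \qed

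\section{Solitons near a wall}

We prove Lemma \ref{lem:loc}. Adding the soliton $(\mu,y)$ to a set $S\subset\omega$ multiplies the corresponding term of $\tau(0)$ by $e^{2(y-GS(\mu))}$. By Jensen's inequality, the probability to be estimated is
\[
 \frac1{1+\EE_0^\omega e^{2(y-GS(\mu))}}\le\EE_0^\omega\frac1{1+e^{2(y-GS(\mu))}}\le e^{-2c_0\kappa\ell}+\PP_0^\omega\{GS(\mu)>(1-2c_0)\ell\mu\}.
\]
The first term contributes at most $e^{o(\ell)-2c_0\kappa\ell}$.

For the second, let $r=\delta_1\ell$ with $0<\delta_1\le c_0$. Call $S$ \emph{stable} if $y_i\ge GS(\eta_i)-r\eta_i$ for all $i\in S$, and $y_i\le GS(\eta_i)+r\eta_i$ for all $i\notin S$. If the condition fails at $i$, then adding or removing $i$ multiplies the weight of $S$ by at least $e^{2\kappa r}$. Unstable sets therefore have probability at most $\xi(\Gamma)e^{-2\kappa r}$. By \eqref{Poisson} and \eqref{nojam} they contribute at most $e^{o(\ell)-2\kappa r}$.

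For stable $S$, we bound $\PP_0^\omega(S)$ by one and integrate over the $y_i$ in $\Omega_\ell$. Let $S'=\omega\setminus S$ and $b=(\ell+r)\eta$. For $i\in S$, the variable $y_i$ lies in an interval of length $(b-GS)_+(\eta_i)$. For $i\in S'$, it lies in an interval of length $(b-GS')_+(\eta_i)$. The measure induced on the spectra of $S$ and $S'$ is thus bounded by the product $e^{2pr}\,\pi_b\otimes\pi_b$.

Since $(1-3c_0)(\ell+r)\le(1-2c_0)\ell$, estimate \eqref{nojam} bounds the contribution of stable sets by $e^{2p\delta_1\ell+o(\ell)-c\ell}$. It remains to choose $\delta_1$ small. \qed

\end{document}
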